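\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathscr{P}}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\newcommand\cm{\complement}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Weak tiling and equidecomposability]
{Weak tiling and equidecomposability without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis, Lev and Matolcsi proved that a polytope in $\R^d$, convex or
not, which weakly tiles its complement is equidecomposable by translations
to a cube. Their argument rests on the asymptotics of the Fourier transform
of the polytope. We give a short proof which uses no Fourier analysis: we
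differentiate the weak tiling equation, restrict it to a subgroup of $\R^d$,
and repeat.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Weak tiling}
A bounded, measurable set $A \subset \R^d$ \emph{weakly tiles its
complement} if $\1_A \ast \nu = \1_{A^\cm}$ a.e.\ for some positive, locally
finite Borel measure $\nu$. In terms of the measure $\mu = \delta_0 + \nu$,
the condition reads
\begin{equation}
\label{eqWT}
\1_A \ast \mu = 1 \quad \text{a.e.}
\end{equation}
Every set which tiles the space by translations has this property. Lev and
Matolcsi, who introduced the notion, showed that so does every
\emph{spectral} set, meaning a set $A$ for which $L^2(A)$ has an orthogonal
basis of exponentials \cite[Theorem 1.5]{LM22}. This was the key to their
proof of Fuglede's conjecture \cite{Fug74} for convex bodies.

\subsection{Equidecomposability}
By a \emph{polytope} in $\R^d$ we mean a finite union of $d$-dimensional
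simplices with disjoint interiors. It need not be convex or connected. Two
polytopes are \emph{equidecomposable by translations} if they can be cut into
polytopes $A_1,\dots,A_n$ and $B_1,\dots,B_n$ respectively, with disjoint
interiors in each family, so that each $B_i$ is a translate of $A_i$.

The purpose of this paper is to give a simple proof of the following theorem
of Kolountzakis, Lev and Matolcsi.

\begin{thm}[{\cite[Theorem 1.3]{KLM23}}]
\label{thmMAIN}
Every polytope in $\R^d$ which weakly tiles its complement is
equidecomposable by translations to a cube of equal volume.
\end{thm}

The theorem contains two earlier results: the case of polytopes which tile,
due to M\"urner \cite{Mur75} and found again by Lagarias and Moews
\cite{LM95}, and the case of spectral polytopes, due to Lev and Liu
\cite{LL21}.

\subsection{Hadwiger functionals}
In all of these works the task is to show that the \emph{Hadwiger
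functionals} $H_\Phi(A)$ vanish. Here $\Phi$ is a flag of subspaces
$V_r \subset \dots \subset V_d = \R^d$, and $H_\Phi(A)$ is a signed sum of
volumes of faces parallel to $V_r$ (see Section~\ref{secHAD}).
Equidecomposability then follows from a classical criterion of Jessen and
Thorup \cite{JT78} and Sah \cite{Sah79}.

In \cite{KLM23} the vanishing is obtained in three stages. If
$H_\Phi(A) \ne 0$, then the asymptotic analysis of \cite{LL21} provides an
unbounded region in which the Fourier transform of $\1_A$ has no zeros. An
argument based on Wiener's lemma identifies $\widehat{\mu}$ in that region.
Finally, positive definite functions supported in the region are constructed,
and these give a contradiction. For convex polytopes a more direct proof
appeared in \cite[Section 2]{KLM25}. It has the same three stages, with the
estimates of \cite{GL17} in place of those of \cite{LL21}.

We replace all three stages by two short lemmas about measures. They give the
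following more precise statement.

\begin{thm}
\label{thmFLAG}
Let $A \subset \R^d$ be a polytope, and let $\mu$ be a positive, locally
finite measure satisfying \eqref{eqWT}. If $\mu$ gives positive mass to some
translate of the smallest subspace $V_r$ of a flag $\Phi$, then
$H_\Phi(A) = 0$.
\end{thm}

In particular, one atom of $\mu$ forces all the functionals to vanish. Some
assumption on $\mu$ is needed, since a multiple of Lebesgue measure solves
\eqref{eqWT} for any $A$.

The idea is as follows. Differentiating \eqref{eqWT} gives a convolution
equation for the facets of $A$, in which facets of different directions are
mixed. We restrict this equation to a countable union of parallel
hyperplanes, and so remove all the directions but one. If the union is chosen
to be a \emph{group}, then what remains is again a convolution equation, and
the step can be repeated in one dimension less. At the end we compare total
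masses.

Parts of this argument have precedents. The measures on faces that we use are
the flag measures of \cite{LL21}, where the divergence theorem is applied to
their Fourier transforms. In dimension one, the weak tiling equation is
differentiated and its pure point part is extracted in
\cite[Section 3.2]{KLM25}, in order to show that $\nu$ is purely atomic. Our
restriction step is a higher-dimensional relative of that device. The
comparison of masses is a weighted form of the volume growth argument used
for tilings and multiple tilings in \cite{Mur75}, \cite{LM95}, \cite{GRS12}.

The proof of Theorem~\ref{thmMAIN} occupies Sections \ref{secHAD} and
\ref{secWT}. The only result quoted in it is the criterion of Jessen, Thorup
and Sah, which plays the same role here as in the earlier proofs. For
completeness, a proof of the criterion is included in the appendix.

\subsection{Convex domains}
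In Section~\ref{secCVX} we deduce the next result directly from
Theorem~\ref{thmFLAG}, without passing through equidecomposability.

\begin{thm}[\cite{KLM23}, \cite{KLM25}]
\label{thmSYM}
If a convex polytope in $\R^d$ weakly tiles its complement, then the polytope
and all of its facets are centrally symmetric.
\end{thm}

This is the step supplied by \cite{KLM23} in the proof that a convex body $A$
which weakly tiles its complement also tiles by translations
\cite[Theorem 1.4]{KLM23}. The other steps are unchanged. Such a body is a
polytope by \cite[Theorem 4.1]{LM22}. Given the symmetries in
Theorem~\ref{thmSYM}, each of its belts consists of $4$ or $6$ facets by
\cite[Theorem 6.1]{LM22}. A convex polytope with these properties tiles, by
the theorem of Venkov \cite{Ven54} and McMullen \cite{McM80}.


\section{Jumps and Hadwiger functionals}
\label{secHAD}

This section recalls the definition of the Hadwiger functionals, in a form
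suited to differentiation.

\subsection{}
Let $V \subset \R^d$ be a linear subspace of dimension $k \ge 1$. A
$k$-dimensional convex polytope $F$ is \emph{parallel to $V$} if it lies in a
translate of $V$. We write $m_F$ for the $k$-dimensional volume on $F$,
regarded as a measure on $\R^d$, and $\PP(V)$ for the group of finite integer
combinations of these measures. For a polytope $A$ in $\R^d$, the measure
$m_A := \1_A \, dx$ belongs to $\PP(\R^d)$.

Suppose that $k \ge 2$. Let $u \in V$ be a unit vector, let
$W = V \cap u^\perp$, and let $\partial_u$ be the distributional derivative
in the direction $u$. If $F$ is parallel to $V$, then the divergence theorem
in the affine hull of $F$ gives
\begin{equation}
\label{eqDIV}
\partial_u m_F = \sum_{F'} \langle u, n(F') \rangle \, m_{F'},
\end{equation}
where $F'$ runs over the facets of $F$, and $n(F') \in V$ is the inner unit
normal. The facets with $n(F') = \pm u$ are parallel to $W$. Any other facet
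$F'$ meets each translate of $W$ in a set of dimension at most $k-2$, which
is $m_{F'}$-null. Hence for every $\sigma \in \PP(V)$ we can write
\begin{equation}
\label{eqJUMP}
\partial_u \sigma = \tau + \rho, \qquad \tau \in \PP(W), \qquad
|\rho|(W+x) = 0 \quad (x \in \R^d),
\end{equation}
where $\rho$ is a finite signed measure with compact support.

This decomposition is unique, because an element of $\PP(W)$ is carried by
finitely many translates of $W$. We call $J_u \sigma := \tau$ the \emph{jump}
of $\sigma$ in the direction $u$. The map $J_u \colon \PP(V) \to \PP(W)$ is
additive and commutes with translations.

\subsection{}
A \emph{flag} $\Phi$ consists of linear subspaces
$V_r \subset V_{r+1} \subset \dots \subset V_d = \R^d$, where
$1 \le r \le d-1$ and $\dim V_k = k$, together with unit vectors
$u_k \in V_k$ orthogonal to $V_{k-1}$, $r < k \le d$. Its \emph{Hadwiger
functional} is the total mass
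\begin{equation}
\label{eqHAD}
H_\Phi(A) := \big( J_{u_{r+1}} \cdots J_{u_d} \, m_A \big)(\R^d).
\end{equation}

This agrees with the usual definition, as given in \cite[Section 1.3]{LL21}.
Indeed, \eqref{eqHAD} is additive in $A$. For convex $A$ it equals, by
\eqref{eqDIV}, the sum of the terms
$\eps_{r+1} \cdots \eps_d \operatorname{vol}_r(F_r)$ over all chains of faces
$F_r \subset \dots \subset F_d = A$ with $F_k$ parallel to $V_k$. Here
$\eps_k = \pm 1$ is the sign for which $\eps_k u_k$ is the inner normal of
$F_k$ at $F_{k-1}$.

\begin{thm}[Jessen and Thorup \cite{JT78}, Sah \cite{Sah79}]
\label{thmJTS}
If two polytopes $A, B \subset \R^d$ have equal volume, and
$H_\Phi(A) = H_\Phi(B)$ for every flag $\Phi$, then they are equidecomposable
by translations.
\end{thm}


\section{Weak tiling and Hadwiger functionals}
\label{secWT}

We now prove Theorems \ref{thmFLAG} and \ref{thmMAIN}. If $\sigma$ is a
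finite signed measure with compact support and $\mu$ is locally finite, their
convolution is given on bounded Borel sets by
$(\sigma \ast \mu)(E) = \int \sigma(E-t) \, d\mu(t)$. We denote by $\mu|_G$
the measure $E \mapsto \mu(E \cap G)$.

\subsection{}
The first lemma passes a convolution equation from a measure to its jump.

\begin{lem}
\label{lemDESC}
Let $V$, $u$, $W$ be as in \eqref{eqJUMP}, let $\sigma \in \PP(V)$, and let
$\mu$ be a positive, locally finite measure. Suppose that $\sigma \ast \mu$
is a constant multiple, possibly zero, of Lebesgue measure on $\R^d$. Then
there is a Borel subgroup $G \supset W$ of $\R^d$ such that
\[
(J_u \sigma) \ast (\mu|_G) = 0.
\]
\end{lem}

\begin{proof}
Write $\partial_u \sigma = \tau + \rho$ as in \eqref{eqJUMP}. Then
$(\tau + \rho) \ast \mu = \partial_u(\sigma \ast \mu) = 0$ as a distribution,
and hence as a measure. The measure $\tau = J_u \sigma$ is carried by
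finitely many translates $W + a_1, \dots, W + a_n$, and so by the group
\[
G := W + \Z a_1 + \dots + \Z a_n.
\]
For every bounded Borel set $E$ and every $t \in \R^d$ we have
\[
\rho\big((E \cap G) - t\big) = 0, \qquad
\tau\big((E \cap G) - t\big) = \1_G(t) \, \tau(E - t).
\]
The first equality holds because $G - t$ is a countable union of translates
of $W$. The second holds because $G - t$ equals $G$ when $t \in G$, and is
disjoint from $G$ otherwise. Adding them and integrating with respect to
$d\mu(t)$, we get
\[
0 = \big((\tau + \rho) \ast \mu\big)(E \cap G)
= \int_G \tau(E-t) \, d\mu(t) = \big(\tau \ast (\mu|_G)\big)(E). \qedhere
\]
\end{proof}

\subsection{}
The restricted measure may be much sparser than $\mu$. For this reason the
second lemma assumes no lower bound on density.

\begin{lem}
\label{lemMASS}
Let $\lambda$ be a nonzero positive measure such that
$\int e^{-\eps |t|} \, d\lambda(t) < \infty$ for every $\eps > 0$. If
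$\sigma$ is a finite signed measure with compact support and
$\sigma \ast \lambda = 0$, then $\sigma(\R^d) = 0$.
\end{lem}

\begin{proof}
Let $\sigma$ be supported in the ball $|x| \le L$, and put
$w(t) = e^{-\eps |t|}$. Then
\[
|w(t) - w(x+t)| \le (e^{\eps L} - 1) \, w(t), \qquad |x| \le L.
\]
In particular the integral $\iint w(x+t) \, d\sigma(x) \, d\lambda(t)$
converges absolutely, and it is zero since $\sigma \ast \lambda = 0$.
Therefore
\begin{align*}
|\sigma(\R^d)| \int w \, d\lambda
&= \Big| \iint \big(w(t) - w(x+t)\big) \, d\sigma(x) \, d\lambda(t) \Big| \\
&\le (e^{\eps L} - 1) \, |\sigma|(\R^d) \int w \, d\lambda.
\end{align*}
Divide by $\int w \, d\lambda$, which is positive and finite, and let
$\eps \to 0$.
\end{proof}

\subsection{}
It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thmFLAG}]
Translating $\mu$ does not affect \eqref{eqWT}, so we may assume that
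$\mu(V_r) > 0$. By \eqref{eqWT}, the convolution $m_A \ast \mu$ is Lebesgue
measure. Apply Lemma~\ref{lemDESC} successively in the directions
$u_d, \dots, u_{r+1}$, each time to the two measures produced by the previous
step. This gives
\[
\big( J_{u_{r+1}} \cdots J_{u_d} \, m_A \big) \ast \lambda = 0,
\]
where $\lambda$ is the restriction of $\mu$ to an intersection of $d-r$
groups. Each of these groups contains $V_r$, so $\lambda \ne 0$.

The function $w(t) = e^{-\eps|t|}$ satisfies $w(x) w(t) \le w(x+t)$. Using
$\lambda \le \mu$ and \eqref{eqWT}, we find that
\[
\int_A w \, dx \int w \, d\lambda
\le \int \! \int_A w(x+t) \, dx \, d\mu(t)
= \int_{\R^d} w \, dx < \infty.
\]
Thus Lemma~\ref{lemMASS} applies, and by \eqref{eqHAD} its conclusion is that
$H_\Phi(A) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMAIN}]
If $A$ weakly tiles its complement, then \eqref{eqWT} holds with a measure
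$\mu = \delta_0 + \nu$ which has an atom at the origin. By
Theorem~\ref{thmFLAG} we have $H_\Phi(A) = 0$ for every flag $\Phi$. The same
is true of a cube $Q$ with the volume of $A$, since $Q$ tiles the space. By
Theorem~\ref{thmJTS}, the polytopes $A$ and $Q$ are equidecomposable by
translations.
\end{proof}


\section{Weak tiling and convex polytopes}
\label{secCVX}

The passage from the Hadwiger functionals to central symmetry is known, see
\cite[Section 3.3]{Mur77} and \cite{GRS12}, and we recall it here. It uses
Minkowski's theorem \cite[Corollary 18.1]{Gru07}: a convex polytope of
dimension at least two is centrally symmetric if each facet has an opposite
parallel facet of the same volume.

\begin{proof}[Proof of Theorem~\ref{thmSYM}]
Let $A$ be the polytope. We may assume that $d \ge 2$. By
Theorem~\ref{thmFLAG}, the measure $J_u m_A$ has total mass zero for every
unit vector $u$. This is the hypothesis of Minkowski's theorem, so after a
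translation we have $A = -A$. If $d = 2$, the facets are segments and we are
done.

Let $d \ge 3$, and let $F$ be a facet with inner unit normal $u$. Then
$J_u m_A = m_F - m_{-F}$. For a unit vector $v \perp u$, let $a(v)$ be the
$(d-2)$-dimensional volume of the facet of $F$ with inner normal $v$, or zero
if there is no such facet. Theorem~\ref{thmFLAG} gives
\[
0 = (J_v m_F - J_v m_{-F})(\R^d) = 2 \big( a(v) - a(-v) \big).
\]
By Minkowski's theorem again, $F$ is centrally symmetric.
\end{proof}


\appendix

\section{The criterion of Jessen, Thorup and Sah}

This appendix proves Theorem~\ref{thmJTS}. It does not involve weak tiling,
and we claim no novelty for its ingredients. The use of the regions under the
facets and the dissection of a dilated simplex go back to Hadwiger (see
\cite{Had57}, and \cite{KP15} for another proof of the criterion which builds
on them). Arguments by dilation and stretching belong to the theory of the
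polytope algebra \cite{JT78}, \cite{McM89}. The cancellation law at the end
is due to Hadwiger \cite{Had57} and Zylev \cite{Zyl65}.

\subsection{}
For $\sigma, \tau \in \PP(V)$ write $\sigma \sim \tau$ if $\sigma - \tau$ is
a finite sum of measures $m_F - m_{F+t}$, with $F$ parallel to $V$ and
$t \in \R^d$. We identify elements of $\PP(\R^d)$ with their densities, and
ignore sets of measure zero. An invertible linear map $S$ acts on $\PP(\R^d)$
by $Sf = f \circ S^{-1}$, and this action preserves the relation $\sim$.

\begin{lem}
\label{lemKER}
Let $f \in \PP(\R^d)$ and $\int f = 0$. If $d \ge 2$, assume also that
$J_u f \sim 0$ for every unit vector $u$. Then $f \sim 0$.
\end{lem}

\begin{proof}
The proof has three steps. For $d = 1$ only the last one is needed.

\emph{Step 1}: If $S$ multiplies one coordinate by a positive integer $n$ and
fixes the others, then $Sf \sim nf$.

By symmetry it suffices to treat the last coordinate. Write
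$x = (y,s) \in \R^{d-1} \times \R$, and let $U$ be the set of unit vectors
whose last coordinate is positive. For $u \in U$, a convex polytope $F$
parallel to $u^\perp$ is the graph of an affine function $h$ over a convex
polytope $K \subset \R^{d-1}$. Define $T_F \in \PP(\R^d)$ by
\[
T_F(y,s) = \1_K(y) \big( \1_{\{s > h(y)\}} - \1_{\{s > 0\}} \big).
\]
A linear relation among these measures $m_F$ holds separately in each
translate of $u^\perp$. There $h$ is fixed, and the same relation holds among
the functions $\1_K$. Hence $m_F \mapsto T_F$ extends to an additive map $T$
on $\PP(u^\perp)$.

The indicator function of a convex polytope is the sum of $T_F$ over its
lower facets minus the sum over its upper facets, as one sees on each
vertical line. By linearity,
\[
f = \sum_{u \in U} T(J_u f),
\]
where only finitely many terms are nonzero. By our assumption, $f$ is
therefore a sum of functions $T_F - T_{F+t}$. If $c$ is the last coordinate
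of $t$, then
\[
T_F(x) - T_{F+t}(x+t) = \1_K(y) \big( \1_{\{s > -c\}} - \1_{\{s > 0\}} \big).
\]
So $f$ is equivalent to an integer combination of indicators of prisms
$K \times I$, with $I$ an interval. The image of such a prism under $S$
consists of $n$ translates of it, and the claim follows.

\emph{Step 2}: $f$ is equivalent to an integer combination of indicators of
parallelepipeds.

Let $M_n$ be the dilation by $n$. Step 1, applied to each coordinate, gives
$M_n f \sim n^d f$. On the other hand, $f$ is an integer combination of
indicators of simplices. Up to translation, a simplex $P$ has the form
$\{0 \le x_1 \le \dots \le x_d \le 1\}$ in suitable linear coordinates. The
hyperplanes $x_i \in \Z$ cut $nP$ into pieces indexed by the integer parts
$0 \le a_1 \le \dots \le a_d \le n-1$ of the coordinates. The piece with
index $(a_i)$ is a translate of
\[
\{x \in [0,1]^d : x_i \le x_{i+1} \text{ whenever } a_i = a_{i+1}\}.
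\]
A given pattern of equalities with $j$ distinct values $a_i$ occurs
$\binom{n}{j}$ times, and for $j = d$ the piece is a parallelepiped. Hence
\[
n^d f \sim M_n f \sim \sum_{j=1}^{d} \binom{n}{j} g_j, \qquad n = 1,2,\dots,
\]
where the $g_j \in \PP(\R^d)$ do not depend on $n$, and $g_d$ is an integer
combination of indicators of parallelepipeds. Taking the $d$-th finite
difference in $n$ gives $d! \, f \sim g_d$. If $S$ multiplies one coordinate
by $d!$, then $Sf \sim g_d$ by Step 1, and so $f \sim S^{-1} g_d$.

\emph{Step 3}: An integer combination of indicators of parallelepipeds with
integral zero is equivalent to zero.

Let $R$ be the parallelepiped spanned by a positively oriented basis
$v_1, \dots, v_d$. Let $R'$ be obtained by replacing $v_i$ with
$v_i + c v_j$, where $j \ne i$ and $c \in \R$. Both $R$ and $R'$ tile the
cylinder $R + \R v_j$ along $\Z v_j$. So the finitely many nonempty sets
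$R \cap (R' + n v_j)$ partition $R$, their translates by $-n v_j$ partition
$R'$, and $\1_R \sim \1_{R'}$. These elementary operations generate
$\mathrm{SL}_d(\R)$. Hence the indicator of any parallelepiped of volume $a$
is equivalent to the indicator $q_a$ of $[0,a] \times [0,1]^{d-1}$. Since
$q_a + q_b \sim q_{a+b}$, any integer combination is equivalent to some
$q_a - q_b$ with $a, b \ge 0$. If its integral is zero, then $a = b$.
\end{proof}

\subsection{}
We write $X \approx Y$ for equidecomposability by translations,
$X \sqcup Y$ for a union of disjoint translates of $X$ and $Y$, and $m(X)$
for the volume of $X$.

\begin{proof}[Proof of Theorem~\ref{thmJTS}]
Let $\sigma \in \PP(V)$, $\dim V = k$. Suppose that $\sigma$, and every
measure obtained from it by at most $k-1$ successive jumps, has total mass
zero. We show by induction on $k$, in any ambient dimension, that
$\sigma \sim 0$. Since jumps commute with translations, the assumption
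depends only on the equivalence class of $\sigma$. We may thus move the
polytopes which form $\sigma$ into $V$, and identify $V$ with $\R^k$. Now
Lemma~\ref{lemKER} applies, as its assumption on the jumps holds by the
inductive hypothesis.

In particular $\1_A - \1_B \sim 0$, that is,
\[
\1_A + \sum_i \1_{P_i + t_i} = \1_B + \sum_i \1_{P_i}
\]
for finitely many convex polytopes $P_i$. Cut the space along the hyperplanes
of all the facets involved. Each cell is covered equally often on the two
sides, so $A \sqcup C \approx B \sqcup C$ with $C = \bigsqcup_i P_i$.

It remains to cancel $C$. We can cut $C$ into small pieces and cancel them
one at a time, so it suffices to do this when $m(C) < \frac12 m(A)$. The
polytope $X = A \sqcup C$ has a second partition into $B' \approx B$ and
$C' \approx C$. The set $Y = X \setminus (C \cup C')$ has volume greater than
$m(C)$. In a sufficiently fine grid there are therefore more cubes contained
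in $Y$ than cubes meeting $C$, so $Y$ contains a polytope $C'' \approx C$.
Exchanging $C''$ with $C$, and then with $C'$, gives
\[
A \approx X \setminus C \approx X \setminus C''
\approx X \setminus C' \approx B. \qedhere
\]
\end{proof}


\end{document}
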